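\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\SL{\operatorname{SL}}
\def\Lap{\operatorname{Lap}}
\def\dv{\operatorname{div}}
\def\an{\mathrm{an}}
\def\new{\mathrm{new}}

\begin{document}

\title{The stable Faltings height of $J_0(N)$ at arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the stable Faltings height of $J_0(N)$, and of the stable self-intersection of the dualizing sheaf of $X_0(N)$, with no restriction on $N$. The height is asymptotic to $\frac16 g\log(NN_1)$, where $g$ is the genus and $N_1$ is the product of the primes dividing $N$ exactly once.
\end{abstract}

\maketitle

\section{Introduction}

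Let $N$ be a positive integer for which $X_0(N)$ has genus $g\geq2$. Over a large enough number field $F$, the curve has a stable model. Write $h(J_0(N))$ for the Faltings height of its Jacobian over $F$, and $\bar\omega_N^2$ for the Arakelov self-intersection of the dualizing sheaf of the stable model. Both are divided by $[F:\mathbb Q]$, so neither depends on $F$.

These are the two basic measures of the arithmetic size of a curve, and one would like to know how they grow with $N$. For squarefree $N$ prime to $6$, Abbes--Ullmo \cite{AU} and Michel--Ullmo \cite{MU} proved that $\bar\omega_N^2\sim3g\log N$, and Jorgenson--Kramer \cite{JK} proved that $h(J_0(N))\sim\frac13g\log N$. Their arguments start from an explicit semistable model. At primes whose square divides $N$, such models are difficult to describe.\footnote{See \cite{Ed}, \cite{CM} and \cite{Ts} for the levels $p^2$, $p^3$ and $p^4$, and \cite{We} for an approach through infinite level when $p$ is odd.} Banerjee--Chaudhuri \cite{BC} used Edixhoven's model to treat $N=p^2$ as $p\to\infty$. Dolce--Mercuri \cite{DM} treated all $N$ prime to $6$, but for the minimal regular model over $\mathbb Z$, whose self-intersection is a different quantity. To our knowledge, the stable problem has remained open in general, and in particular along the powers of any fixed prime.

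We solve it for all levels. Put
\[
N_1:=\prod_{p\,\|\,N}p,\qquad \lambda(N):=1+\sum_{p\mid N}\frac{\log p}{p}\ll\log\log N .
\]

\begin{theorem}\label{thm:global}
For every $N$ with $g\geq2$,
\begin{align*}
h(J_0(N))&=\tfrac16\,g\log(NN_1)+O(g\lambda(N)),\\
\bar\omega_N^2&=g\log(N^2N_1)+O(g\lambda(N)).
\end{align*}
\end{theorem}

All implied constants in this paper are absolute.

Thus the constant $\frac13$ of the squarefree case is not universal. For instance,
\[
h(J_0(p^n))=\tfrac16\,g\log(p^n)+O(g)
\]
uniformly in the prime $p$ and in $n\geq2$, and the limit points of $h(J_0(N))/(g\log N)$ fill the interval $[\frac16,\frac13]$. The theorem also gives the stable height of the new subvariety at cubefull level.

\begin{corollary}\label{cor:new}
Suppose that $p^3\mid N$ for each prime $p\mid N$. Then, as $N\to\infty$,
\[
\frac{h(J_0(N)^{\new})}{\dim J_0(N)^{\new}}=\tfrac16\log N+O\bigl((\log\log N)^5\bigr).
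\]
\end{corollary}

The proof does not determine the stable reduction. Let $D^2$ be the largest square dividing $N$. We compare the dualizing sheaf with the pullback of the Hodge bundle along the \emph{middle} degeneracy map $z\mapsto j(Dz)$. When $p$ divides $N$ to an even power, the ratio of the two $p$-adic metrics is almost constant on the whole reduction graph, whatever that graph may be. Odd exponents $n\geq3$ are reduced to even ones by viewing $X_0(N)$ as a fibre product of two copies of $X_0(N/p)$. The primes $2$ and $3$ need no separate treatment.

Comparison with a pullback from $\mathbb P^1$ was used by K\"uhn \cite{Ku} and Javanpeykar \cite{Ja} to obtain upper bounds. Our $p$-adic language is that of the different function of Cohen--Temkin--Trushin \cite{CTT}.

In \S\ref{sec:even} we treat even exponents, where the mechanism is easiest to see. The main local result is formulated in \S\ref{sec:local}. After some archimedean estimates (\S\ref{sec:arch}), we deduce Theorem \ref{thm:global} and its corollary in \S\ref{sec:deduce}. The local result is reduced in \S\ref{sec:reduce} to a pointwise estimate, whose proof is completed in \S\ref{sec:odd}.

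\section{The basic estimate in the case of an even exponent}\label{sec:even}

In this section $X:=X_0(N)$ may have any genus. Let $\psi:=[\SL_2(\mathbb Z):\Gamma_0(N)]$. On the $j$-line, consider the sextic differential
\[
s:=\Delta(q)\Bigl(\frac{dq}{q}\Bigr)^{6}=\frac{(dj)^6}{j^4(j-1728)^3}.
\]
Let $R$ be the divisor on $X$ in which the cusps have multiplicity $6$, the elliptic points of order three multiplicity $4$, and those of order two multiplicity $3$. Then
\begin{equation}\label{eq:genus}
12(g-1)=\psi-\deg R,\qquad \deg R\ll N^{2/3}.
\end{equation}

Fix a prime $p$, let $p^n\,\|\,N$, and put $k:=\lfloor n/2\rfloor$. For $0\leq i\leq n$, define
\[
j_i(z):=j(Dp^{i-k}z),\qquad s_i:=j_i^*s .
\]
Each $j_i:X\to\mathbb P^1$ has degree $\psi$, and $\dv(s_i)=j_i^*(\infty)-R$. The map $j_k$ does not depend on $p$. A non-cuspidal point of $X$ gives a chain $E_0\to\dots\to E_n$ of $p$-isogenies with cyclic composite and $j(E_i)=j_i$.

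We work on the Berkovich curve $X^{\an}$ over $\mathbb C_p$, with $|p|=1/p$, and use the structure theory of \cite{BPR}. At a point $x$ of type $2$, choose a rational function $\tau$ with $|\tau|_x=1$ whose reduction is a separating element of the residue field. Put $\|f\,d\tau\|_x:=|f|_x$. This is the norm defined by the dualizing sheaf of any semistable model in which $x$ is a component. On the skeleton of an annulus with coordinate $\tau$, one has $\|f\,d\tau/\tau\|=|f|$. At a point of the affine $j$-line, $\|dj\|$ is the radius.

For a finite map $\varphi:X\to Y$ and a $1$-form $\alpha$ on $Y$, we have
\begin{equation}\label{eq:different}
\|\varphi^*\alpha\|_x=p^{-\mathfrak d_{X/Y}(x)}\|\alpha\|_{\varphi(x)} .
\end{equation}
The \emph{different} $\mathfrak d_{X/Y}$ is nonnegative and additive in towers \cite{CTT}. The functions to be studied are
\[
v_i(x):=-\tfrac16\log_p\|s_i\|_x .
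\]
They extend to continuous piecewise linear functions on every skeleton.

By Tate uniformization, the locus $\{|j_i|>1\}$ is independent of $i$ and is a disjoint union of open discs, one for each cusp. Let $\mathcal O$ be the set of boundary points of these discs. It is the fibre of each $j_i$ over the Gauss point.

On a cusp disc, with coordinate $t$, the Tate parameter of $E_i$ is a root of unity times $t^{w_i}$, where $w_i$ is the ramification index of $j_i$. So $v_i=\operatorname{ord}_p(w_i)$ at the boundary point. At a cusp of denominator $c\mid N$, the ramification index of $j(dz)$ is $N(c,d)^2/(d\,(c^2,N))$. With $b:=\operatorname{ord}_p(c)$, the boundary value is therefore
\begin{equation}\label{eq:boundary}
v_i=\max(b,n-b)-|i-b| .
\end{equation}

Let $\Sigma=\Sigma(X)$ be the smallest skeleton containing $\mathcal O$. It is obtained from any larger one by repeatedly deleting leaves of genus $0$ that are not in $\mathcal O$. It is a connected finite metric graph. Its complement is a disjoint union of open discs, among them the cusp discs. We measure lengths by $\log_p$ of moduli of annuli.

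Let $K$ be the canonical divisor of $\Sigma$, given by $K(x)=2\operatorname{genus}(x)-2+\operatorname{valence}(x)$. It has degree $2g-2$. By minimality it is nonnegative outside $\mathcal O$, so its total variation is $O(\psi)$.

Let $\mu_i$ and $R_\Sigma$ be the retractions to $\Sigma$ of $j_i^*(\infty)$ and $R$. The divisor $\mu_i$ is supported on $\mathcal O$. Write $\Lap$ for the sum of outgoing slopes. Taking the degree of the divisor of $s_i$ on each component of a semistable model gives the usual slope formula (see \cite{BN}):
\begin{equation}\label{eq:slope}
6\Lap v_i=6K-\mu_i+R_\Sigma .
\end{equation}
In particular, $\Lap v_i\geq0$ outside $\mathcal O$. By the maximum principle,
\begin{equation}\label{eq:max}
v_i\leq\max_{\mathcal O}v_i\leq n\quad\text{on }\Sigma .
\end{equation}

\begin{lemma}\label{lem:even}
Suppose that $n=2k$. Then $v_k\leq k$ on $\Sigma$, and $v_k\geq k-5/p$ at every point of type $2$ outside the cusp discs.
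\end{lemma}

\begin{proof}
By \eqref{eq:boundary} we have $v_k=k$ on $\mathcal O$, so the upper bound follows from \eqref{eq:max}.

For the lower bound, consider first a point of the $j$-line with $|j|\leq1$ and radius $r$. Put
\begin{equation}\label{eq:beta}
\beta:=-\tfrac16\log_p\|s\|=-\log_pr+\tfrac23\log_p|j|+\tfrac12\log_p|j-1728| .
\end{equation}
Since $r\leq\min(|j|,|j-1728|)$, we have
\[
\|s\|\leq\max(|j|,|j-1728|)^{-1}\leq|1728|^{-1},
\]
and hence $\beta\geq-2/p$. By \eqref{eq:different}, it follows that $v_i\geq-2/p$ outside the cusp discs, for every $i$.

Now fix a point $x$ of type $2$ outside the cusp discs. Over an extension of its completed residue field, the $E_i$ have good reduction. For a subgroup $C$ of order $p$ in such a curve $E$, let $a(C)\in[0,1]$ be the valuation of the scalar by which $E\to E/C$ acts on N\'eron differentials. For the dual isogeny, this valuation is $1-a(C)$.

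Let $a_i$ be the invariant of $E_i\to E_{i+1}$. The ratio $s_{i+1}/s_i$ is a pullback of $p^6\Delta(pz)/\Delta(z)$, and the function $p^{12}\Delta(pz)/\Delta(z)$ has valuation $12a_i$. Thus
\begin{equation}\label{eq:step}
v_{i+1}-v_i=2a_i-1 .
\end{equation}

The theory of the canonical subgroup \cite[\S3.10]{Ka} leaves two possibilities for $E$. Either all $p+1$ subgroups have $a=1/(p+1)$, or one has $a=1-\eta$ and the others have $a=\eta/p$, for some $0\leq\eta<p/(p+1)$. In both cases,
\begin{equation}\label{eq:canonical}
a(C)+p\,a(C')\leq1\qquad\text{whenever $C\neq C'$ and $a(C')\leq a(C)$.}
\end{equation}

We may assume that $k\geq1$. At each interior term of the chain, the kernels of the forward and backward isogenies are distinct. So one of the two kernels at $E_k$ has $a\leq1/(p+1)$. Formula \eqref{eq:step} is unchanged by reversing the chain, so we may suppose that $a_k\leq1/(p+1)$. Then \eqref{eq:canonical} gives inductively $a_{i}\leq a_{i-1}/p$ for $k<i<n$. Hence
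\[
v_k=v_n+k-2\sum_{i=k}^{n-1}a_i\geq k-\frac2p-\frac{2p}{p^2-1}\geq k-\frac5p .\qedhere
\]
\end{proof}

\section{Statement of the local theorem}\label{sec:local}

Keep the notation of \S\ref{sec:even}. The contribution of $p$ to Theorem \ref{thm:global} will be expressed through the two numbers
\[
I_p:=\int_\Sigma v_k\,\bigl(K+\tfrac16\mu_k\bigr),\qquad \ell_p:=\text{the total length of }\Sigma .
\]
If $p\nmid N$, then $X$ has good reduction, $\Sigma=\mathcal O$ is a single point, and $I_p=\ell_p=0$.

\begin{theorem}\label{thm:local}
If $n\geq2$, then
\[
I_p=\frac{n\psi}{6}+O\Bigl(\frac\psi p+n\deg R\Bigr),\qquad \ell_p\ll\frac\psi p .
\]
If $n=1$, then
\[
I_p=\frac{\psi}{4}+O\Bigl(\frac\psi p+\deg R\Bigr),\qquad \ell_p=\frac{\psi}{12}+O\Bigl(\frac\psi p\Bigr).
\]
\end{theorem}

\begin{remark}\label{rem:stable}
For $g\geq2$, the estimates for $\ell_p$ hold also for the length of the stable skeleton, which is a subgraph of $\Sigma$. This is clear when $n\geq2$. When $n=1$, the description of $\Sigma$ in \S\ref{sec:reduce} shows that the two graphs coincide, unless $\Sigma$ is a single edge of length at most $12$.
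\end{remark}

\section{Estimates at the archimedean place}\label{sec:arch}

Assume that $g\geq2$, so that $g\asymp\psi$. We need only crude information here. Related estimates appear in \cite{JK} and \cite{Br}.

By the substitution $z\mapsto Dz$, view $X(\mathbb C)$ as the compactification of $\Gamma\backslash\mathbb H$, where $\Gamma=\Gamma_0(N/D)\cap\Gamma^0(D)$. The map $j_k$ becomes $j$.

Define a conformal metric $\rho$ on $X(\mathbb C)$, identified with its area form, by modifying the hyperbolic metric on the following disjoint \emph{caps}.
\begin{itemize}
\item At a cusp of width $w$, with parameter $t=q^{1/w}$, put $\rho:=|dt|^2$ on $\{|t|<e^{-4\pi}\}$.
\item On a hyperbolic disc of small fixed radius about an elliptic point, put $\rho:=|dj|^2$.
\end{itemize}
Then $\rho$ is at most a constant times the hyperbolic metric, so its total area is $O(g)$. The two metrics are comparable near the boundary of each cap, and outside the caps the injectivity radius is bounded below. Consequently, every point is the centre of an injective holomorphic chart $\{|z|<1\}$ on which $\rho\asymp|dz|^2$. Call such a chart \emph{standard}.

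The Dirichlet integral is conformally invariant. So Selberg's bound $\lambda_1\geq3/16$ \cite{Se} gives, for smooth $u$,
\begin{equation}\label{eq:poincare}
\inf_{c\in\mathbb R}\int|u-c|^2\rho\ll\int|\nabla u|^2 .
\end{equation}

Let $\bar\omega$ be the canonical bundle with its Arakelov metric. Let $\bar L$ be the pullback by $j_k$ of the hyperplane bundle on $\mathbb P^1$. We metrize it by giving the section $e$ with divisor $j_k^*(\infty)$ the norm $(1+|j_k|^2)^{-1/2}$. Put
\[
\sigma:=s_k\otimes e^{-1}.
\]
This is a rational section of $\omega^{\otimes 6}\otimes L^{-1}$ with divisor $-R$.

\begin{lemma}\label{lem:arch}
\begin{enumerate}
\item The Arakelov metric is $\asymp\rho$.
\item One has $0\leq c_1(\bar\omega),\,c_1(\bar L)\ll\rho$, and $\int\bigl|\log\|\sigma\|\bigr|\,\rho\ll g$.
\item The Faltings delta invariant satisfies $\delta(X)=O(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
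Let $\nu$ be the canonical probability measure. By the mean value inequality in a standard chart, the Bergman density is $O(\rho)$. So $\nu\ll\rho/g$, and $c_1(\bar\omega)=(2g-2)\nu\ll\rho$.

(1) Fix $x$ and a standard chart at $x$. Let $G$ satisfy $dd^cG=\delta_x-\nu$ and $\int G\,\nu=0$. Write $G=\chi\log|z|+u$, where $\chi$ is a fixed cutoff in the chart, equal to $1$ near $0$. Then $u$ is smooth. The density of $dd^cu$ with respect to $\rho$ is $O(1)$ on the chart and $O(1/g)$ elsewhere, so it has $L^2(\rho)$-norm $O(1)$.

Integration by parts and \eqref{eq:poincare} now give $\|u-c\|_{L^2(\rho)}\ll1$ for some constant $c$. We have $\int u\,\nu=O(1)$ and $\int(u-c)\,\nu=O(1)$, so $c=O(1)$. The interior estimate for Poisson's equation yields $u(x)=O(1)$. This proves (1), because the Arakelov norm of $dz$ at $x$ is $e^{-u(x)}$.

(2) Let $y$ be the imaginary part after reduction to the standard fundamental domain of $\SL_2(\mathbb Z)$. Outside the caps, $c_1(\bar L)/\rho\ll y^2e^{-4\pi y}$ and $\|\sigma\|\asymp y^6$. On a cuspidal cap, $c_1(\bar L)/\rho\ll w^2|t|^{2w-2}$ and $\|\sigma\|\asymp w^6|t|^{-6}$. On an elliptic cap, $c_1(\bar L)/\rho\ll1$, and $\|\sigma\|$ is comparable to $|j|^{-4}$ or $|j-1728|^{-3}$. The claims follow, since $\log y$ is integrable on the fundamental domain and the widths sum to $\psi$.

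(3) This is due to Jorgenson--Kramer \cite{JK}. It can also be read off from (1), as follows. Let $\Delta_{\mathrm{Ar}}$ and $A\asymp g$ be the Laplacian and the area of the Arakelov metric. By \cite{Wen}, the quantity $\delta(X)+6\log(\det'\Delta_{\mathrm{Ar}}/A)$ is a linear function of $g$.

The curvature form is a bounded multiple of the Bergman form, whose derivatives in standard charts are locally bounded by Cauchy's estimates. So the metric has uniformly bounded geometry. It has a uniform spectral gap by \eqref{eq:poincare}. Its heat trace is therefore $A/(4\pi t)+(1-g)/3+O(gt)$ for $t\leq1$, and $1+O(ge^{-ct})$ for $t\geq1$, with $c>0$ absolute. Hence $\log\det'\Delta_{\mathrm{Ar}}=O(g)$.
\end{proof}

\section{Deduction of Theorem \ref{thm:global} and Corollary \ref{cor:new}}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:global}]
For $F$ large enough, there is a regular semistable model $\mathcal X$ over $\mathcal O_F$, possibly not minimal, whose skeleton at each place above $p$ is $\Sigma$. We may assume that the points of $R$, and the cotangent vectors $dt$ at the cusps, are defined over $F$. Since the points of $\mathcal O$ are vertices, $j_k$ extends to a morphism $\mathcal X\to\mathbb P^1$. Thus $\bar\omega$ and $\bar L$ extend to $\mathcal X$. Their degrees on a component $x$ of a fibre are $K(x)$ and $\mu_k(x)$. All heights and intersection numbers below are divided by $[F:\mathbb Q]$.

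We first bound the heights of the points $P$ of $R$. We have $h_{\bar L}(P)=O(1)$, since $j_k(P)\in\{0,1728,\infty\}$.

If $P$ is a cusp, then its residue disc at every finite place is the cusp disc, so $dt$ generates $\omega|_P$. Lemma \ref{lem:arch}(1) gives $h_{\bar\omega}(P)=O(1)$.

If $P$ is elliptic, we use the cotangent vector $dj_k$, whose archimedean norms are $\asymp1$. At a place above $p$, let $B$ be the residue disc of $P$, with boundary point $x\in\Sigma$ and coordinate $\tau$ centred at $P$. The norm of our vector is $|\gamma|$, where $\gamma:=(dj_k/d\tau)(P)$. We have $|\gamma|\leq1$, because $|j_k|\leq1$ on $B$.

The function $(d\tau)^6/s_k$ is analytic on $B$, with supremum $p^{6v_k(x)}\leq p^{6n}$ by \eqref{eq:max}. Its leading coefficient at $P$ is $\pm1728^3\gamma^{-2}$ or $1728^4\gamma^{-3}$. Hence
\[
0\leq-\log_p|\gamma|\leq3n+2\operatorname{ord}_p(1728),
\]
and so $h_{\bar\omega}(P)=O(\log N)$.

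Now intersect the arithmetic divisor of $\sigma$ with $\bar M:=6\bar\omega+\bar L$. The section $e$ is a unit at every vertex of $\Sigma$, so $\|\sigma\|=p^{-6v_k}$ there. We obtain
\[
36\,\bar\omega^2-\bar L^2=-h_{\bar M}(R)+36\sum_{p\mid N}I_p\log p-\int_{X(\mathbb C)}\log\|\sigma\|\,c_1(\bar M).
\]
Here $\bar L^2=O(\psi)$ by the projection formula, and $h_{\bar M}(R)\ll\deg R\log N\ll g$. The integral is $O(g)$ by Lemma \ref{lem:arch}(2). Theorem \ref{thm:local} and \eqref{eq:genus} therefore give
\begin{equation}\label{eq:omega}
\bar\omega^2=g\log(N^2N_1)+O(g\lambda(N)),\qquad
\sum_p\ell_p\log p=g\log N_1+O(g\lambda(N)).
\end{equation}

The arithmetic Noether formula \cite{Fa,MB} states that
\[
12\,h(J_0(N))=\bar\omega^2+\sum_p\ell_p\log p+\delta(X)-4g\log2\pi .
\]
It holds for non-minimal semistable models too, since blowing up a smooth point of a fibre changes the first two terms by opposite amounts. Together with \eqref{eq:omega} and Lemma \ref{lem:arch}(3), it gives the formula for the height. Applying it once more to the minimal model, and using Remark \ref{rem:stable}, gives the formula for $\bar\omega_N^2$.
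\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:new}]
Put $J:=J_0(N)$. For each $p\mid N$ there are two degeneracy maps $\alpha:X_0(N)\to X_0(N/p)$, both of degree $p$. Each defines an idempotent $p^{-1}\alpha^*\alpha_*\in\operatorname{End}(J)\otimes\mathbb Q$.

For a set $S$ of these idempotents, let $e_S$ be their product, and let $P_S$ be the product of the corresponding primes, with multiplicity. Since $N$ is cubefull, the composition law of Nelson \cite[\S6]{Ne} shows that the idempotents commute. It also shows that $e_S$ projects onto the pullback of $J_0(N/P_S)$ along a degeneracy map of degree $P_S$. The new subvariety is the image of the product of all the $1-e$.

An isogeny of degree $m$ changes $h$ by at most $\frac12\log m$. Let $e$ be one of our idempotents, attached to $p$, and let $A\subseteq J$ be an abelian subvariety stable under $e$. The intersection $eA\cap(1-e)A$ is killed by $p$, so
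\[
h((1-e)A)=h(A)-h(eA)+O(\dim(eA)\log p).
\]
The kernel of $J_0(N/P_S)\to e_SJ$ is killed by $P_S$, and $\dim e_SJ\ll\psi/P_S$. Removing the factors $1-e$ one at a time, we find that
\[
h(J^{\new})=\sum_S(-1)^{|S|}h(J_0(N/P_S))+O\Bigl(\psi\sum_S\frac{\log P_S}{P_S}\Bigr).
\]

Every prime dividing $N/P_S$ exactly once divides $P_S$. So Theorem \ref{thm:global} gives
\[
h(J_0(N/P_S))=\tfrac16\dim(e_SJ)\log N+O\Bigl(\frac{\psi}{P_S}\bigl(\log P_S+\lambda(N)\bigr)\Bigr).
\]
This estimate is trivially valid also at the finitely many levels of genus at most $1$.

Since $\sum_S1/P_S=\prod_{p\mid N}(1+1/p)^2\ll(\log\log N)^2$, and similarly $\sum_S(\log P_S)/P_S\ll(\log\log N)^3$, the total error is $O(\psi(\log\log N)^3)$. Finally, \eqref{eq:genus} shows that
\[
\dim J^{\new}=\sum_S(-1)^{|S|}\dim e_SJ\sim\frac{\psi}{12}\prod_{p\mid N}\Bigl(1-\frac1p\Bigr)^2\gg\frac{\psi}{(\log\log N)^2}.\qedhere
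\]
\end{proof}

\section{Reduction to a pointwise estimate}\label{sec:reduce}

We return to the local setting, and derive Theorem \ref{thm:local} from the following statement.

\begin{lemma}\label{lem:pointwise}
If $n\geq2$, then the function $m:=\min(v_k,v_{n-k})$ satisfies $|m-k|\leq5/p$ on $\Sigma$.
\end{lemma}

For even $n$ this is contained in Lemma \ref{lem:even}. The odd case is proved in \S\ref{sec:odd}.

We begin with an observation valid for all odd $n$. Put $\phi:=\max(v_k-v_{k+1},0)$. At the cusps with $b\leq k$ we have $w_k=pw_{k+1}$, and $\phi=1$ at their boundary points. At the other cusps we have $w_{k+1}=pw_k$, and $\phi=0$ at their boundary points. Since $\sum w_k=\sum w_{k+1}=\psi$, it follows that
\begin{equation}\label{eq:masses}
\int\phi\,\mu_k=\frac{p\psi}{p+1},\qquad\int\phi\,\mu_{k+1}=\frac{\psi}{p+1}.
\end{equation}

\medskip
\emph{The case $n=1$.} By Deligne--Rapoport \cite[VI.6.9]{DR}, the special fibre of $X$ consists of two copies of $X_0(N/p)$ crossing at the supersingular points. The thickness of a crossing is $\epsilon=\frac12\#\operatorname{Aut}\leq12$. So $\Sigma$ has the two points of $\mathcal O$ as its vertices, and $K$ has mass $g-1$ at each. Since $v_0=\phi$ on $\mathcal O$, formulas \eqref{eq:masses} and \eqref{eq:genus} give the estimate for $I_p$.

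Eichler's mass formula reads $\sum1/\epsilon=\frac{p-1}{12}\cdot\frac{\psi}{p+1}$. Moreover $\epsilon=1$ except above $j=0$ and $j=1728$, where there are at most $2\psi/(p+1)$ crossings. Thus $\ell_p=\sum\epsilon=\psi/12+O(\psi/p)$.

\medskip
\emph{The integral $I_p$ for $n\geq2$.} The divisor $K+\mu_k/6$ has degree $\psi/3+O(\deg R)$ and total variation $O(\psi)$. By Lemma \ref{lem:pointwise},
\begin{equation}\label{eq:m}
\int m\,\bigl(K+\tfrac16\mu_k\bigr)=\frac{k\psi}{3}+O\Bigl(\frac\psi p+n\deg R\Bigr).
\end{equation}
For even $n$ we have $v_k=m$, and this is the required estimate.

For odd $n$ we have $v_k=m+\phi$. In view of \eqref{eq:masses} and \eqref{eq:m}, it suffices to show that $\int\phi\,K\ll\psi/p+\deg R$.

Put $f:=v_k-v_{k+1}$. By \eqref{eq:slope}, $6\Lap f=\mu_{k+1}-\mu_k$. So $\phi=\max(f,0)$ is subharmonic outside $\mathcal O$. Near a point of $\mathcal O$, where $f=\pm1$, it agrees with $f$ or with $0$. Since $\Lap\phi$ has degree zero, its total variation is therefore $O(\psi)$.

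Wherever $\phi$ has nonzero slope, $v_{k+1}=m$. Integrating by parts twice on $\Sigma$ gives
\[
\int\phi\Lap v_{k+1}=-\int\phi'\,v_{k+1}'=-\int\phi'\,m'=\int(m-k)\Lap\phi\ll\frac\psi p .
\]
The bound for $\int\phi\,K$ now follows from \eqref{eq:slope} with $i=k+1$, from \eqref{eq:masses}, and from the inequality $0\leq\phi\leq1$, which holds by the maximum principle.

\medskip
\emph{The length $\ell_p$ for $n\geq2$.} Take as vertices of $\Sigma$ the points of $\mathcal O$, the points of positive genus, and the points of valence at least $3$. A vertex $x\notin\mathcal O$ has $K(x)\geq1$, and hence valence at most $3K(x)$. A vertex in $\mathcal O$ has valence at most $K(x)+2$. So there are $O(\psi)$ edges, and it suffices to show that each has length $O(1/p)$.

An open edge is the skeleton of an annulus, and $v_k-v_{n-k}$ is linear on it. After cutting the edge into at most two pieces, we may assume by Lemma \ref{lem:pointwise} that $|v_i-k|\leq5/p$ throughout, for a single index $i$.

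Write $j_i=\sum_la_l\tau^l$ on the annulus. The point $|\tau|=p^\xi$ of the edge maps to the point of the $j$-line with centre $a_0$ and radius
\[
r=\max_{l\neq0}|a_l|\,p^{l\xi}.
\]
Thus $\log_pr$ is a convex function of $\xi$, whose slope is the dominant index $l\neq0$. Along the ray from $a_0$ to $\infty$, the function $\beta$ of \eqref{eq:beta} is convex in $\log_pr$, with slopes in $\{-1,-\frac12,-\frac13,\frac16\}$. So our piece is a union of at most four intervals on which $\beta$ is monotone, and $|d\beta/d\xi|\geq|l|_\infty/6$.

We have $\|dj_i\|\geq|l|\,r$, so that $v_i-\beta\leq\operatorname{ord}_p(l)$. Also $v_i-\beta\geq0$ by \eqref{eq:different}. Hence $\beta\leq k+5/p$ everywhere. Furthermore, for each integer $\kappa\geq1$, the inequality $\beta<k-5/p-(\kappa-1)$ forces $p^\kappa\mid l$. The length of each interval is therefore at most
\[
6\int\frac{|d\beta|}{|l|_\infty}\leq6\Bigl(\frac{10}{p}+\sum_{\kappa\geq1}p^{-\kappa}\Bigr)\ll\frac1p .
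\]
This completes the reduction.

\section{Odd exponents}\label{sec:odd}

The remaining ingredient is that, in a fibre product of two maps of degree $p$, the two differents do not add up.

\begin{lemma}\label{lem:product}
Let $Y_1\to Z$ and $Y_2\to Z$ be maps of degree $p$ between smooth projective curves over $\mathbb C_p$. Suppose that the curve $X$ is the normalization of $Y_1\times_ZY_2$. Then at every point $x\in X^{\an}$ of type $2$,
\[
\min\bigl(\mathfrak d_{X/Y_1}(x),\,\mathfrak d_{X/Y_2}(x)\bigr)\leq\frac1{p-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak d_i$ be the different of $Y_i/Z$ at the image of $x$. Choose rational functions $\tau,\tau_1,\tau_2,t$ on $X,Y_1,Y_2,Z$ as in the definition of the norms at $x$ and its images.

All but finitely many components $B$ of $X^{\an}\setminus\{x\}$ have the following two properties.
\begin{itemize}
\item The set $B$ and its images $B_1,B_2,B_Z$ are open unit discs, on which the chosen functions, minus constants, are coordinates.
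\item The functions $dt/d\tau$ and $dt/d\tau_i$ have no zeros or poles on $B$. Their absolute values on $B$ are therefore the constants $p^{-\mathfrak d_{X/Z}(x)}$ and $p^{-\mathfrak d_i}$.
\end{itemize}
Fix such a $B$, and centre all four coordinates at a point $x_0\in B(\mathbb C_p)$ and its images.

The map $B_i\to B_Z$ is given by a series $t=\sum_{l\geq1}c_l\tau_i^l$ with
\[
|c_l|\leq1,\qquad|lc_l|\leq|c_1|=p^{-\mathfrak d_i}.
\]
It is finite of degree at most $p$, so $|c_l|=1$ for some $l\leq p$. Hence $\mathfrak d_i\leq1$.

We also have $|c_l|\leq|c_1|$ for $l<p$. So the linear term dominates on the disc $|\tau_i|<|c_1|^{1/(p-1)}$, which is thus mapped isomorphically onto the disc $|t|<|c_1|^{p/(p-1)}$.

Put $r:=p^{-\frac p{p-1}\max(\mathfrak d_1,\mathfrak d_2)}$. The two inverse maps define a section, over the disc $|t|<r$, of the smooth locus of $Y_1\times_ZY_2$. It lifts to a section of $X\to Z$ through $x_0$, whose image lies in $B$. Along this section, $\tau$ is an analytic function of $t$ bounded by $1$. So $|d\tau/dt|\leq1/r$ at $x_0$, which means that
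\[
\mathfrak d_{X/Z}(x)\leq\frac p{p-1}\max(\mathfrak d_1,\mathfrak d_2)\leq\max(\mathfrak d_1,\mathfrak d_2)+\frac1{p-1}.
\]
The lemma follows, since $\mathfrak d_{X/Y_i}(x)=\mathfrak d_{X/Z}(x)-\mathfrak d_i$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pointwise} for $n=2k+1\geq3$]
Let $Y_1$, $Y_2$ and $Z$ be the modular curves obtained from $X$ by forgetting, respectively, the last term, the first term, and both end terms of the chain $E_0\to\dots\to E_n$. Thus $Y_1\cong Y_2\cong X_0(N/p)$ and $Z\cong X_0(N/p^2)$.

Because $n\geq3$, all four maps in the resulting square have degree $p$, and $X$ is the normalization of $Y_1\times_ZY_2$. In terms of congruence subgroups, this is the bijection of coset spaces in \cite[\S7]{Ne}.

The curves $Y_1$ and $Y_2$ have even exponent $2k$ at $p$, and their middle terms are $E_k$ and $E_{k+1}$. By \eqref{eq:different},
\begin{equation}\label{eq:descend}
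v_k^X=v_k^{Y_1}+\mathfrak d_{X/Y_1},\qquad v_{k+1}^X=v_{k+1}^{Y_2}+\mathfrak d_{X/Y_2}.
\end{equation}
The lower bound $m\geq k-5/p$ is then immediate from Lemma \ref{lem:even}.

For the upper bound, we must take into account that $\Sigma(X)$ need not map into $\Sigma(Y_i)$. Consider the modular unit $u:=s_{k+1}/s_k$. Since $k\geq1$, it descends to both $Y_1$ and $Y_2$. Let $\Sigma'\subseteq\Sigma$ be the union of $\mathcal O$ with the closed edges on which $|u|$ is not constant.

Let $x$ be a point of type $2$ in the interior of such an edge. Its image in $Y_i^{\an}$ lies outside the cusp discs, and $|u|$ is not locally constant there. On the other hand, $|u|$ is constant on every open disc containing no cusp. So the image lies in $\Sigma(Y_i)$. By Lemma \ref{lem:even}, Lemma \ref{lem:product} and \eqref{eq:descend},
\[
m(x)\leq k+\frac1{p-1}.
\]
By continuity, and since $m=k$ on $\mathcal O$ by \eqref{eq:boundary}, this bound holds on all of $\Sigma'$.

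On a component of $\Sigma\setminus\Sigma'$, the difference $v_k-v_{k+1}$ is constant. So $m$ coincides there with one of $v_k$ and $v_{k+1}$, and is subharmonic by \eqref{eq:slope}. The maximum principle extends the bound to $\Sigma$. Since $1/(p-1)\leq5/p$, the lemma is proved, and with it Theorems \ref{thm:local} and \ref{thm:global}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} A. Abbes and E. Ullmo, \emph{Auto-intersection du dualisant relatif des courbes modulaires $X_0(N)$}, J. Reine Angew. Math. 484 (1997).

\bibitem{BN} M. Baker and J. Nicaise, \emph{Weight functions on Berkovich curves}, Algebra Number Theory 10 (2016).

\bibitem{BPR} M. Baker, S. Payne and J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).

\bibitem{BC} D. Banerjee and C. Chaudhuri, \emph{Semi-stable models of modular curves $X_0(p^2)$ and some arithmetic applications}, Israel J. Math. 241 (2021).

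\bibitem{Br} P. Bruin, \emph{Explicit bounds on automorphic and canonical Green functions of Fuchsian groups}, Mathematika 60 (2014).

\bibitem{CTT} A. Cohen, M. Temkin and D. Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).

\bibitem{DR} P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{DM} P. Dolce and P. Mercuri, \emph{Intersection matrices for the minimal regular model of $X_0(N)$ and applications to the Arakelov canonical sheaf}, J. London Math. Soc. (2024).

\bibitem{Ed} B. Edixhoven, \emph{Minimal resolution and stable reduction of $X_0(N)$}, Ann. Inst. Fourier 40 (1990).

\bibitem{Fa} G. Faltings, \emph{Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984).

\bibitem{Ja} A. Javanpeykar, \emph{Polynomial bounds for Arakelov invariants of Belyi curves}, Algebra Number Theory 8 (2014).

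\bibitem{JK} J. Jorgenson and J. Kramer, \emph{Bounds on Faltings's delta function through covers}, Ann. of Math. 170 (2009).

\bibitem{Ka} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. 350, Springer, 1973.

\bibitem{Ku} U. K\"uhn, \emph{On the arithmetic self-intersection number of the dualizing sheaf on arithmetic surfaces}, preprint.

\bibitem{CM} K. McMurdy and R. Coleman, \emph{Stable reduction of $X_0(p^3)$}, Algebra Number Theory 4 (2010).

\bibitem{MU} P. Michel and E. Ullmo, \emph{Points de petite hauteur sur les courbes modulaires $X_0(N)$}, Invent. Math. 131 (1998).

\bibitem{MB} L. Moret-Bailly, \emph{La formule de Noether pour les surfaces arithm\'etiques}, Invent. Math. 98 (1989).

\bibitem{Ne} P. D. Nelson, \emph{Analytic isolation of newforms of given level}, Arch. Math. 108 (2017).

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965).

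\bibitem{Ts} T. Tsushima, \emph{Stable reduction of $X_0(p^4)$}, preprint, 2011.

\bibitem{We} J. Weinstein, \emph{Semistable models for modular curves of arbitrary level}, Invent. Math. 205 (2016).

\bibitem{Wen} R. Wentworth, \emph{Precise constants in bosonization formulas on Riemann surfaces. I}, Comm. Math. Phys. 282 (2008).

\end{thebibliography}

\end{document}
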